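# Dressed two-level systems and the mechanical loss of amorphous solids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Atomistic estimates of the mechanical loss of amorphous silicon (*a*-Si) add up independent two-level systems (TLSs). The underlying events can interact strongly, however, and the network of minima that describes $N$ interacting events has $2^N$ states. We reduce this network to $N$ dressed TLSs. The asymmetry, deformation potential and relaxation time of each are obtained by equilibrating all faster events and holding all slower ones fixed. For barriers spread over a width $W$, we prove that the dressed sum gives the mean loss with an error of order $(k_BT/W)^2$, the loss itself being of order $k_BT/W$. We also bound the error in individual samples. The bounds have optimal order and are uniform in the system size, the frequency and the asymmetries. They require no weak coupling, only summable interactions and the absence of collective slowing down. The independent-TLS formula, in contrast, can be wrong by an arbitrarily large factor however broad the barrier distribution.

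## I. Introduction

Thermal noise in mirror coatings limits gravitational wave detectors, and its level is set by the loss angle $Q^{-1}$ of the coating [1]. Lévesque *et al.* [2] catalogued the activated events of *a*-Si and identified bond-defect hops and bond exchanges as the main classes. Treating the events as independent TLSs [3–5], they obtained $Q^{-1}\approx10^{-3}$ at room temperature. A later study with a machine-learned potential also works within the TLS model [6].

The assumption of independence has since been challenged. Blaber, Bruns and Rottler [7] expressed the loss through the eigenmodes of the whole network of minima. Blaber and Rottler [8] then found that events cluster within about 4 Å and shift each other's energies by up to about 0.25 eV. They concluded that a network description is required. That description is exact, but its size grows exponentially with the number of events, and its rate matrix is hard to diagonalize at low temperature [7]. The analytical alternatives known to us need either weak interactions [9,10] or a gap between fast and slow rates [11]. A large sample has no such gap.

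Here we solve an interacting network to leading order in a different small parameter, the ratio of $k_BT$ to the width of the barrier distribution. We find that (i) the loss is a sum of one dressed TLS per event, built from equilibrium averages alone; (ii) the error obeys optimal bounds that do not deteriorate with system size; and (iii) dressing changes the loss at leading order. These are theorems about the model of Sec. II B. We report no simulations.

## II. Theory and methods

### A. Two-level systems

Let $\beta=1/k_BT$. A TLS with mean barrier $V$, asymmetry $\Delta$ and attempt time $\tau_0$ relaxes at the rate

$$\tau^{-1}=2\tau_0^{-1}e^{-\beta V}\cosh(\beta\Delta/2).\tag{1}$$

It couples to a strain $\epsilon$ through the deformation potential $\gamma=\partial\Delta/\partial\epsilon$. For a sample of volume $\Omega$ and modulus $E$ we write $Q^{-1}=\beta D/(\Omega E)$. Up to conventions for numerical factors, Ref. [2] approximates $D$ by

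$$D_{\rm bare}=\sum_j\frac{\gamma_j^2}{4}\,\mathrm{sech}^2\frac{\beta\Delta_j}{2}\;d(\omega\tau_j),\qquad d(x)=\frac{x}{1+x^2}.\tag{2}$$

The events that contribute have barriers near $V_\omega=k_BT\ln(1/\omega\tau_0)$.

### B. Landscape models

We label the minima by $s\in\{\pm1\}^N$, with one variable per event. For a function $\varphi(s)$, let $\varphi^{(j)}$ be its value with $s_j$ reversed, and let $\partial_j\varphi=s_j(\varphi-\varphi^{(j)})/2$. The product rule is $\partial_j(\varphi\chi)=(\partial_j\varphi)\chi^{(j)}+\varphi\,\partial_j\chi$.

Minimum $s$ has energy $H(s)+\epsilon f(s)$. The asymmetry $\Delta_j=2\partial_jH$, the deformation potential $\gamma_j=2\partial_jf$ and the mean barrier $V_j$ may all depend on the other events. Many-body interactions are allowed.

Brackets denote averages with weight $\pi\propto e^{-\beta H}$, and $\|\varphi\|^2=\langle|\varphi|^2\rangle$. For a set $F$ of events, $\Pi_F$ and $\mathrm{Var}_F$ are the thermal mean and variance over $F$, with all other events held fixed.

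Let $\Delta_j^0$ and $V_j^0$ be the values in a reference minimum. We write the rate (1) of event $j$ as $\lambda_ja_j(s)$, where $a_j=1$ in the reference minimum and

$$\lambda_j=\tau_0^{-1}e^{-\beta U_j},\qquad U_j=V_j^0-k_BT\ln[2\cosh(\beta\Delta_j^0/2)].\tag{3}$$

Define

$$m_j=-\tanh(\beta\Delta_j/2),\qquad \alpha_j=a_j(s_j-m_j),\qquad c_j=a_j(1-m_j^2).$$

Averaging over $s_j$ gives $\langle\varphi x\alpha_j\rangle=\langle c_jx\,\partial_j\varphi\rangle$ whenever $x$ is independent of $s_j$. Arrhenius hopping has the self-adjoint generator $-L$, with

$$L\varphi=\sum_j\lambda_j\alpha_j\partial_j\varphi,\qquad \mathcal E(\varphi)\equiv\langle\bar\varphi L\varphi\rangle=\sum_j\lambda_j\langle c_j|\partial_j\varphi|^2\rangle.\tag{4}$$

To first order in the strain, detailed balance implies that the populations $\pi(1+\nu)$ obey $\dot\nu=-L(\nu+\beta\epsilon f)$. The modulus therefore changes by $-(\beta/\Omega)\langle fL(L+i\omega)^{-1}f\rangle$, and the exact loss is given by

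$$D=\langle f\,d(L/\omega)f\rangle.\tag{5}$$

Apart from normalization, this is the network formula of Ref. [7]. We make three assumptions.

**(A) Summable interactions.** There are symmetric arrays such that $\beta|\partial_k\Delta_j|\le b_{jk}$, $\beta|\partial_kV_j|\le b_{jk}$ and $\beta|\partial_k\partial_l\Delta_j|\le b_{jkl}$, with $\sum_kb_{jk}\le b$ and $\sum_{k,l}b_{jkl}\le b$. The number $b$ need not be small.

**(B) No collective slowing down.** For every $F$, every state of the events outside $F$ and every $\varphi$,

$$\mathrm{Var}_F\varphi\le\kappa\sum_{j\in F}\Pi_F\big[(1-m_j^2)|\partial_j\varphi|^2\big].\tag{6}$$

This Poincaré inequality involves only the energies of the minima. It says that a heat-bath Monte Carlo run that ignores the barriers has a relaxation time of at most $\kappa$ sweeps.

**(C) Broad barriers.** The $U_j$ are independent, with densities $\rho_j$ such that $\rho_j(U)\le\mathbb P(U_j>U)/W$ for $U\le U_{\max}$. The functions $H$, $f$ and $a_j$ are fixed, and $\mathbb E$ denotes the average over the $U_j$.

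The densities in (C) may differ between events, and hence between classes of events. An example is the uniform density on $[0,2W]$, with $U_{\max}=W$. Assumption (A) admits the elastic $1/r^3$ interaction in a coating of finite thickness.

Assumption (B) admits strongly coupled clusters. Suppose that $H$ is a sum of arbitrary energies on clusters of at most $n$ events, plus couplings $-J_{jk}s_js_k$ between clusters. Suppose also that $\beta\sum_{j\in A,k\notin A}|J_{jk}|\le\delta<1$ for every cluster $A$. The Dobrushin matrix, which bounds the total-variation influence of one cluster on another, then has row sums at most $\delta$. Wu's theorem [12] gives $\mathrm{Var}\,\varphi\le(1-\delta)^{-1}\sum_A\langle\mathrm{Var}_A\varphi\rangle$ in this situation. Within a cluster, the conditional law differs from a product law by a factor of at most $e^{2nb}$. Both facts survive when events are held fixed, so (B) holds with $\kappa$ depending only on $n$, $b$ and $\delta$.

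### C. Dressing procedure

For $j\notin F$, define

$$g_j^F=\partial_j\Pi_Ff,\quad m_j^F=\Pi_{F\cup j}m_j,\quad c_j^F=\Pi_{F\cup j}c_j,\quad a_j^F=\frac{c_j^F}{1-(m_j^F)^2}.\tag{7}$$

These quantities depend only on the events outside $F\cup j$. Taking the averages $\Pi_{F\cup j}$ against $1$ and $s_j$ shows that

$$\psi_j^F\equiv\Pi_F\alpha_j=a_j^F(s_j-m_j^F).$$

A tilde denotes the choice $F=\{k:U_k<U_j\}$, the set of events faster than $j$. The dressed TLS $j$ is defined by

$$\tilde\gamma_j=2\tilde g_j,\qquad\tanh(\beta\tilde\Delta_j/2)=-\tilde m_j,\qquad\tilde\tau_j^{-1}=\lambda_j\tilde a_j.$$

Thus $\tilde\Delta_j$ is the free-energy difference between the two states of $j$ when the faster events are in equilibrium, and $\tilde\gamma_j$ is its strain derivative. The rate $\tilde\tau_j^{-1}$ is the sum of the thermally averaged forward and backward rates. We replace Eq. (2) by

$$\boxed{\;\tilde D=\sum_j\Big\langle\frac{\tilde\gamma_j^2}{4}\,\mathrm{sech}^2\frac{\beta\tilde\Delta_j}{2}\;d(\omega\tilde\tau_j)\Big\rangle\;}\tag{8}$$

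where the remaining average is over the slower events. The dressed parameters do not depend on $\omega$.

Averaging out the events one at a time, from fastest to slowest, gives the orthogonal decomposition

$$f-\langle f\rangle=\sum_j\tilde g_j\,(s_j-\tilde m_j).\tag{9}$$

Consequently $D$ and $\tilde D$ have the same integral over $\ln\omega$, namely $\tfrac{\pi}{2}\mathrm{Var}f$, in every sample. For noninteracting events, Eqs. (2), (5) and (8) coincide.

The elimination of fast variables is classical [11], as is the ordering of glassy degrees of freedom by speed [13]. Decompositions such as Eq. (9), and covariance estimates like those in Lemma 1(a) below, come from the martingale method for spin systems [14]. Our contribution is to control this elimination for a continuum of rates, uniformly in $N$.

## III. Results and discussion

### A. Accuracy of the dressed sum

Let $v_j=\mathrm{sech}^2(\beta\Delta_j^0/2)$. Let $\nabla\varphi$ be the vector of the $\partial_k\varphi$, with length $|\nabla\varphi|^2=\sum_kv_k|\partial_k\varphi|^2$. The total coupling to strain is measured by

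$$\Gamma=\sum_jv_j\big(\|\gamma_j\|^2+\|\nabla\gamma_j\|^2\big).$$

For constant deformation potentials, $\Gamma=\sum_jv_j\gamma_j^2$.

**Theorem.** *Assume (A)–(C) and $\eta\equiv k_BT/W\le1$. At every frequency with $V_\omega+2k_BT\ln(1/\eta)\le U_{\max}$,*

$$\mathbb E\Big(\sqrt D-\sqrt{\tilde D}\Big)^2\le C\eta^2\Gamma,\tag{10}$$

$$|\mathbb ED-\mathbb E\tilde D|\le C\eta^2\Gamma.\tag{11}$$

*The constant $C$ depends only on $b$ and $\kappa$. Neither power of $\eta$ can be improved.*

The natural size of $D$ is $\eta\Gamma$ (Sec. III E), so Eq. (11) represents a relative error of order $k_BT/W$. Equation (10) compares the two spectra in the same sample.

The proof occupies Secs. III B–D, and optimality is shown in Sec. III E. Throughout, $C$ denotes constants that depend only on $b$ and $\kappa$.

### B. Equilibrium estimates

By (A), the quantities $a_j$, $c_j/v_j$ and $(1-m_j^2)/v_j$ lie between $1/C$ and $C$. The same is true with a superscript $F$. Moreover, $|\partial_ka_j|\le Cb_{jk}$ and $|\partial_km_j|+|\partial_kc_j|\le Cb_{jk}v_j$.

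**Lemma 1.** *For every $F$, with $j$ running over the events outside $F$:*

*(a) $|\nabla\Pi_F\varphi|^2\le C\,\Pi_F|\nabla\varphi|^2$.*

*(b) $|\nabla c_j^F|+|\nabla m_j^F|\le Cv_j$ and $|\nabla a_j^F|\le C$.*

*(c) If each $y_j$ depends only on events outside $F\cup j$, then $\|\sum_jy_j\nabla\psi_j^F\|^2\le C\sum_jv_j\|y_j\|^2$.*

*(d) $\sum_jv_j\big(\|g_j^F\|^2+\|\nabla g_j^F\|^2\big)\le C\Gamma$.*

*Proof.* Write $\Pi=\Pi_F$ and $\hat\varphi=\varphi-\Pi\varphi$. Consider functions $\chi_p$ with $|\partial_l\chi_p|\le M_{lp}$ for $l\in F$, where the matrix $M$ has bounded row and column sums. Such a matrix has bounded operator norm. Equation (6) and duality therefore give

$$\mathrm{Var}_F\sum_pz_p\chi_p\le C\sum_p|z_p|^2,\qquad\sum_p|\Pi[\hat\chi_p\varphi]|^2\le C\,\mathrm{Var}_F\varphi,\tag{12}$$

for any coefficients $z_p$ independent of the events in $F$.

(a) Reversing $s_j$ multiplies the conditional law on $F$ by $\theta_j=e^{\beta s_j\Delta_j}/\Pi e^{\beta s_j\Delta_j}$. Hence

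$$(\Pi\varphi)^{(j)}=\Pi[\theta_j\varphi^{(j)}],\qquad\partial_j\Pi\varphi=\Pi[\theta_j\partial_j\varphi]-\tfrac12s_j\Pi[\hat\theta_j\varphi].\tag{13}$$

We have $1/C\le\theta_j\le C$ and $|\partial_l\theta_j|\le Cb_{jl}$ for $l\in F$, so Eq. (12) applies to the $\theta_j$. Square the second identity and sum it with weights $v_j\le1$. Equations (12) and (6) then give (a).

(b) Apply (a), with $F\cup j$ in place of $F$, to $c_j$ and $m_j$. By Eq. (7), a change in $a_j^F$ is at most $C/v_j$ times the sum of the changes in $c_j^F$ and $m_j^F$.

(c) We have $\partial_j\alpha_j=a_j$, and $|\partial_k\alpha_j|\le Cb_{jk}(|s_j-m_j|+v_j)$ for $k\ne j$. At a given $s$, treat the numbers $y_j(s)$ as constants and apply (a) to $\sum_jy_j\alpha_j$. This gives

$$\Big|\sum_jy_j\nabla\psi_j^F\Big|^2\le C\sum_j|y_j|^2\,\Pi\big[v_j+(s_j-m_j)^2\big].$$

Now average, using $\langle|y_j|^2(s_j-m_j)^2\rangle=\langle|y_j|^2(1-m_j^2)\rangle$.

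(d) The first term is bounded by (a). For the second, take $j\ne k$ outside $F$. Reversing both events multiplies the conditional law by

$$\theta_{jk}=\theta_j\theta_k^{(j)}=\frac{\theta_j\theta_k+P_{jk}}{Z_{jk}},\qquad P_{jk}=\theta_j\theta_k\big(e^{-4\beta s_js_k\partial_j\partial_kH}-1\big),$$

where $Z_{jk}=1+\Pi[\hat\theta_j\hat\theta_k]+\Pi P_{jk}\ge1/C$. Using $f^{(j)}=f-s_j\gamma_j$, we obtain

$$\begin{aligned}4s_js_k\,\partial_kg_j^F={}&4s_js_k\Pi[\theta_{jk}\partial_j\partial_kf]-s_j(\Pi[\hat\theta_k\gamma_j])^{(j)}-s_k(\Pi[\hat\theta_j\gamma_k])^{(k)}\\&+\Pi[(\theta_{jk}-\theta_j-\theta_k)\hat f].\end{aligned}\tag{14}$$

We sum the squared norms with weights $v_jv_k$. The first term contributes at most $C\Gamma$. For the second, Eqs. (12), (13) and (6) bound the sum of squares over $k$ by $C\,\Pi|\nabla\gamma_j|^2$, so it also contributes at most $C\Gamma$. The third is symmetric to the second.

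With $B_j=\Pi[\hat\theta_j\hat f]$, the last term equals

$$Z_{jk}^{-1}\Big\{\Pi[\hat\theta_j\hat\theta_k\hat f]+\Pi[P_{jk}\hat f]-(Z_{jk}-1)(B_j+B_k)\Big\}.$$

We show that each of the three pieces has a sum of squares at most $C\,\mathrm{Var}_Ff$, whose average is at most $C\Gamma$ by Eq. (6).

For the third piece, Eq. (12) and $|P_{jk}|\le Cb_{jk}$ give $\sum_k(Z_{jk}-1)^2\le C$ and $\sum_jB_j^2\le C\,\mathrm{Var}_Ff$. For the second, Eq. (12) applies directly because $|\partial_lP_{jk}|\le C(b_{jkl}+b_{jk}b_{jl}+b_{jk}b_{kl})$.

For the first, by duality it suffices to show that $Y=\sum_{jk}z_{jk}\hat\theta_j\hat\theta_k$ has $\mathrm{Var}_FY\le C\sum z_{jk}^2$ for real symmetric $z$. For $l\in F$,

$$\partial_lY=2\sum_k\partial_l\theta_k\sum_jz_{jk}\hat\theta_j-2s_l\sum_{jk}z_{jk}\,\partial_l\theta_j\,\partial_l\theta_k.$$

The bounded norm of $(b_{kl})$ and the Cauchy–Schwarz inequality give

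$$\sum_l\Pi|\partial_lY|^2\le C\sum_k\mathrm{Var}_F\sum_jz_{jk}\theta_j+C\sum_{jkl}z_{jk}^2b_{jl}b_{kl}\le C\sum_{jk}z_{jk}^2.$$

Equation (6) completes the proof. ∎

### C. Barrier statistics

We next show that the dressed response changes little when a sparse set of events joins the fast ones. For $\lambda>0$, let $X_j^F=\lambda g_j^F/(1-i\lambda a_j^F)$.

**Lemma 2.** *Let $F'=F\cup S$, where $F$ is fixed and the random set $S$ contains each event outside $F$ with probability at most $p$. For nonrandom weights $|w_j|\le1$,*

$$\mathbb E\Big\|\sum_{j\notin F'}w_jX_j^{F'}(\Pi_F-\Pi_{F'})\alpha_j\Big\|^2\le Cp\,\min(1,\lambda^2)\,\Gamma.\tag{15}$$

*Proof.* Apply Eq. (13), with $F'$ in place of $F$, to $\varphi=\Pi_Ff$. Together with Eqs. (12) and (6), it gives

$$\begin{aligned}\sum_{j\notin F'}v_j\|g_j^{F'}-g_j^F\|^2&\le C\sum_{j\notin F'}v_j\|(1-\Pi_{F'})g_j^F\|^2+C\|(1-\Pi_{F'})\Pi_Ff\|^2\\&\le C\sum_{k\in S}v_k\Big(\sum_{j\notin F}v_j\|\partial_kg_j^F\|^2+\|g_k^F\|^2\Big).\end{aligned}$$

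By Lemma 1(d), the expectation is at most $Cp\Gamma$.

Next let $q_{jk}=v_k(|\partial_kc_j^F|^2+|\partial_km_j^F|^2)/v_j^2$, so that $\sum_kq_{jk}\le C$ by Lemma 1(b). The quantities $c_j^{F'}$ and $m_j^{F'}$ are the averages of $c_j^F$ and $m_j^F$ over $F'\cup j$, and $g_j^{F'}$ does not depend on these events. Equation (6) thus gives

$$\|g_j^{F'}(a_j^{F'}-a_j^F)\|^2\le C\Big\langle(g_j^{F'})^2\sum_{k\in S}q_{jk}\Big\rangle\le C\Big\langle(g_j^F)^2\sum_{k\in S}q_{jk}\Big\rangle+C\|g_j^{F'}-g_j^F\|^2.$$

Summed with weights $v_j$, this also has expectation at most $Cp\Gamma$.

The function $\lambda/(1-i\lambda a)$ and its $a$-derivative are bounded by $C\min(1,\lambda)$. Set $X_j^{F'}=0$ for $j\in S$, an event of probability at most $p$. The two estimates above then yield

$$\mathbb E\sum_{j\notin F}v_j\|X_j^{F'}-X_j^F\|^2\le Cp\min(1,\lambda^2)\Gamma.\tag{16}$$

The function in Eq. (15) equals $(1-\Pi_{F'})\sum_jw_jX_j^{F'}\psi_j^F$. By Eq. (6), its squared norm is at most

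$$C\sum_{k\in S}v_k\Big\|\sum_jw_jX_j^F\partial_k\psi_j^F\Big\|^2+C\Big\|\sum_jw_j(X_j^{F'}-X_j^F)\nabla\psi_j^F\Big\|^2.$$

In the first term only $S$ is random, and Lemma 1(c,d) bounds its expectation as required. Lemma 1(c) and Eq. (16) bound the second. ∎

From now on we choose the unit of time so that $\omega=1$. Let $t_j=\beta(U_j-V_\omega)$, so that $\lambda_j=e^{-t_j}$, and define

$$F_t=\{j:t_j<t\},\qquad\Pi_t=\Pi_{F_t},\qquad\ell(t)=\min(1,e^{-t}),\qquad\bar t=2\ln(1/\eta).$$

As $t$ increases, event $j$ joins $F_t$ at its hazard rate $r_j(t)$. By (C), $r_j(t)\le\eta$ for $t\le\bar t$. Conditionally on $F_{t'}$, Lemma 2 therefore applies to $F_{t'}\subset F_t$ with $p=\eta(t-t')$.

**Lemma 3.** *Let $\phi_j(t)$ take values in a Hilbert space and be determined by those $t_k$ that are smaller than $t$. For an interval $I\subset(-\infty,\bar t\,]$,*

$$\mathbb E\sum_{t_j\in I}\phi_j(t_j)=\int_I\mathbb E\sum_{j\notin F_t}r_j(t)\phi_j(t)\,dt.\tag{17}$$

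*If $\mathbb E\|\sum_{j\notin F_t}w_j\phi_j(t)\|^2\le h(t)^2$ for all nonrandom $|w_j|\le1$, then*

$$\mathbb E\Big\|\sum_{t_j\in I}\phi_j(t_j)\Big\|^2\le2\eta\int_Ih^2\,dt+2\eta^2\Big(\int_Ih\,dt\Big)^2.\tag{18}$$

*Proof.* The processes $\mathbf 1_{t_j\le t}-\int^tr_j(t')\mathbf 1_{t_j\ge t'}dt'$ are orthogonal martingales [15]. The difference between $\sum_{t_j\in I}\phi_j(t_j)$ and $\int_I\sum_{j\notin F_t}r_j\phi_j\,dt$ therefore has mean zero, and its mean square is $\int_I\mathbb E\sum_{j\notin F_t}r_j\|\phi_j\|^2dt$. Averaging the hypothesis over the signs $w_j=\pm1$ bounds this by $\eta\int h^2$. The choice $w_j=r_j/\eta$ bounds the root mean square of the subtracted integral by $\eta\int h$. ∎

### D. Loss angle

We now prove Eqs. (10) and (11). The exact response $u^\star=(1-iL)^{-1}f$ satisfies

$$D=\mathcal E(u^\star)=\mathrm{Im}\langle fu^\star\rangle.$$

We compare it with a trial response in which each term of Eq. (9) relaxes at its own dressed rate:

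$$x_j=\frac{\tilde g_j\,\mathbf 1_{t_j<\bar t}}{1-i\lambda_j\tilde a_j},\qquad u_t=\sum_{j\in F_t}x_j(s_j-\tilde m_j),\qquad u=\Pi_{\bar t}f+u_{\bar t}.$$

Let $D_1$ be the part of Eq. (8) with $t_j<\bar t$. Substitution gives

$$D_1=\sum_j\lambda_j\langle c_j|x_j|^2\rangle=\mathrm{Im}\langle fu\rangle.$$

The omitted events have $\lambda_j\le\eta^2$, so Eqs. (9) and (6) give $0\le\tilde D-D_1\le C\eta^2\Gamma$. It is therefore enough to prove both bounds with $D_1$ in place of $\tilde D$.

**The residual.** Write $\partial_ku=x_k+\xi_k$. If $t_k<\bar t$, the terms of $u$ that belong to slower events do not depend on $s_k$, so $\xi_k=\partial_ku_{t_k}$. Since $f-u=-i\sum_j\lambda_jx_j\tilde\psi_j$, the residual is

$$\mathcal R(\varphi)\equiv\langle\varphi\,[f-(1-iL)u]\rangle=i\langle\varphi\Phi\rangle+i\sum_k\lambda_k\langle c_k\xi_k\partial_k\varphi\rangle,\tag{19}$$

where

$$\Phi=\sum_j\lambda_jx_j(1-\Pi_{t_j})\alpha_j.$$

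Set $\Xi=\sum_k\lambda_k\langle c_k|\xi_k|^2\rangle$. Let $\mathcal N$ be the largest value of $|\mathcal R(\varphi)|$ subject to $\|\varphi\|^2+\mathcal E(\varphi)\le1$.

The error $e=u^\star-u$ obeys $\|e\|^2-i\mathcal E(e)=\mathcal R(\bar e)$, and hence $\|e\|^2+\mathcal E(e)\le2\mathcal N^2$. The triangle inequality for the weighted norm in Eq. (4) gives

$$|\sqrt D-\sqrt{D_1}|\le\sqrt2\,\mathcal N+\sqrt\Xi.\tag{20}$$

By the symmetry of $L$, we also have $\langle fe\rangle=\mathcal R(u^\star)=\mathcal R(u)+\mathcal R(e)$. Because $(1-\Pi_{t_k})u=u_{t_k}$ for $t_k<\bar t$,

$$\langle u\Phi\rangle=\sum_k\langle u_{t_k}\lambda_kx_k(1-\Pi_{t_k})\alpha_k\rangle=\sum_k\lambda_k\langle c_kx_k\xi_k\rangle.\tag{21}$$

Thus $\mathcal R(u)=2i\langle u\Phi\rangle+i\sum_k\lambda_k\langle c_k\xi_k^2\rangle$, and

$$|\mathbb E(D-D_1)|\le2|\mathbb E\langle u\Phi\rangle|+\mathbb E\,\Xi+\sqrt2\,\mathbb E\mathcal N^2.\tag{22}$$

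It remains to bound each of the three terms in Eq. (22) by $C\eta^2\Gamma$.

**The term $\Xi$.** Write $x_j(s_j-\tilde m_j)=y_j\tilde\psi_j$, with $y_j=x_j/\tilde a_j$. Lemma 1(b) gives

$$|y_j|\le C\ell(-t_j)|\tilde g_j|,\qquad|\nabla y_j|\le C\ell(-t_j)\big(|\nabla\tilde g_j|+|\tilde g_j|\big).$$

For $t\le\bar t$ and $k\notin F_t$, the product rule gives

$$\partial_ku_t=\zeta_k^{(k)}+\sum_{j\in F_t}y_j\partial_k\tilde\psi_j,\qquad\zeta_k=\sum_{j\in F_t}(\partial_ky_j)\tilde\psi_j.$$

As in Eq. (9), the terms of $\zeta_k$ are orthogonal under $\Pi_t$. Hence $\Pi_t|\zeta_k|^2\le C\sum_{j\in F_t}v_j\Pi_t|\partial_ky_j|^2$. By Eq. (13), reversing $s_k$ changes the conditional law by a bounded factor, so the same bound holds for $\zeta_k^{(k)}$. Equation (17) and Lemma 1(d) then give

$$\mathbb E\sum_{k\notin F_t}v_k\|\zeta_k^{(k)}\|^2\le C\eta\Gamma\int_{-\infty}^t\ell(-t')^2\,dt'.$$

To the vector $\sum_{j\in F_t}y_j\nabla\tilde\psi_j$ we apply Eq. (18). Lemma 1(c,d) allows the choice $h(t')=C\ell(-t')\sqrt\Gamma$. Together these estimates yield

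$$G(t)\equiv\mathbb E\sum_{k\notin F_t}v_k\|\partial_ku_t\|^2\le C\eta\Gamma\,\ell(-t)^2(1+|t|)^2.$$

We use Eq. (17) for the events with $t_k<\bar t$. For the others, $\lambda_k\le\eta^2$ and $\xi_k=\partial_k\Pi_{\bar t}f+\partial_ku_{\bar t}$. Since $\eta(1+\bar t)^2$ is bounded,

$$\mathbb E\,\Xi\le C\eta\int_{-\infty}^{\bar t}e^{-t}G(t)\,dt+C\eta^2[\Gamma+G(\bar t)]\le C\eta^2\Gamma.\tag{23}$$

**The term $\mathcal N$.** For an integer $n\ge0$,

$$\Pi_{-n}\Phi=\sum_{-n\le t_j<\bar t}\lambda_jx_j(\Pi_{-n}-\Pi_{t_j})\alpha_j.$$

By Lemma 2, Eq. (18) applies with $h(t)^2=C\eta(t+n)\ell(t)^2\Gamma$. Therefore

$$\mathbb E\|\Pi_{-n}\Phi\|^2\le C\eta^2(1+n)^3\Gamma.\tag{24}$$

All events in $F_{-n}$ have $\lambda_j>e^n$, so Eq. (6) gives $\|(1-\Pi_{-n})\varphi\|^2\le Ce^{-n}\mathcal E(\varphi)$. Insert $\varphi=\Pi_0\varphi+\sum_{n\ge1}(\Pi_{-n}-\Pi_{-n+1})\varphi$ in the first term of Eq. (19). This gives

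$$\mathcal N\le\sqrt\Xi+C\sum_{n\ge0}e^{-n/2}\|\Pi_{-n}\Phi\|.$$

Equations (23) and (24) now imply $\mathbb E\mathcal N^2\le C\eta^2\Gamma$. With Eq. (20), this proves Eq. (10).

**The term $\langle u\Phi\rangle$.** By Eqs. (21) and (17),

$$\mathbb E\langle u\Phi\rangle=\int_{-\infty}^{\bar t}\mathbb E\langle u_t\Psi_t\rangle\,dt,\qquad\Psi_t=\sum_{k\notin F_t}r_k(t)X_k^{F_t}(1-\Pi_t)\alpha_k,$$

where $X_k^{F_t}$ is evaluated at $\lambda=e^{-t}$. Split $u_t$ into the pieces $u_{t-n}-u_{t-n-1}$, with $n\ge0$. The $n$th piece is unchanged by $\Pi_{t-n-1}$. Orthogonality, Eq. (17) and Lemma 1(d) give

$$\mathbb E\|u_{t-n}-u_{t-n-1}\|^2\le C\eta\,\ell(n-t)^2\,\Gamma.$$

Lemma 2 with $w_k=r_k/\eta$ gives

$$\mathbb E\|\Pi_{t-n-1}\Psi_t\|^2\le C\eta^3(n+1)\,\ell(t)^2\,\Gamma.$$

By the Cauchy–Schwarz inequality,

$$|\mathbb E\langle u\Phi\rangle|\le C\eta^2\Gamma\int_{-\infty}^{\infty}\ell(t)\sum_{n\ge0}\sqrt{n+1}\;\ell(n-t)\,dt.$$

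The integrand is at most $C(1+|t|)^{3/2}e^{-|t|}$, so the integral converges. With Eq. (22), this proves Eq. (11). ∎

### E. Effect of interactions on the loss

**A coupled pair.** We restore $\omega$. Take $H=-Js_1s_2$, $f=\gamma(s_1+s_2)/2$ and constant mean barriers, so that $a_j=1$. Let $\mu=\tanh\beta J$ and suppose $\lambda_1>\lambda_2$. Equation (7) gives $\tilde\gamma_2=(1+\mu)\gamma$, $\tilde m_2=0$ and $\tilde a_2=1-\mu^2$. Hence

$$\begin{aligned}\tilde D&=\tfrac{\gamma^2}{4}\big[(1-\mu^2)\,d(\lambda_1/\omega)+(1+\mu)^2\,d\big((1-\mu^2)\lambda_2/\omega\big)\big],\\D_{\rm bare}&=\tfrac{\gamma^2}{4}(1-\mu^2)\big[d(\lambda_1/\omega)+d(\lambda_2/\omega)\big].\end{aligned}\tag{25}$$

Dressing multiplies the height of the slow peak by $(1+\mu)/(1-\mu)=e^{2\beta J}$. For $J=0.05$ eV at 300 K, this factor is about 48.

Now let the $U_j$ be uniform on $[0,2W]$, and let $V_\omega=2qW$ with $0<q<1/2$. At large $W$, an event that contributes to the loss has a faster partner with probability $q$. Integrating Eq. (25) and using Eq. (11), we find

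$$\lim_{W\to\infty}\frac{\mathbb ED}{\mathbb E\tilde D}=1,\qquad\lim_{W\to\infty}\frac{\mathbb ED}{\mathbb ED_{\rm bare}}=1-q+q\,e^{2\beta J}.\tag{26}$$

Equation (2) can thus be wrong by an arbitrarily large factor in the limit where Eq. (8) becomes exact.

**Optimality.** In the same pair, take $\mu=1/2$ and $\lambda_1=\lambda_2=2\omega$. Then $Lf=\omega f$ and $D=\mathrm{Var}f/2$. The two dressed peaks have the same total weight but are centered away from $\omega$, so $\tilde D<D$. By continuity, a fixed gap persists when $t_1$ and $t_2$ lie in a short interval around $-\ln2$.

Give each $t_j$ the density $\eta/2$ on this interval, and move the remaining probability to arbitrarily high barriers. Assumption (C) holds. The difference $D-\tilde D$ tends to zero when either rate does, and both events lie in the interval with probability of order $\eta^2$. The left sides of Eqs. (10) and (11) are therefore of order $\eta^2\Gamma$. This completes the proof of the theorem. ∎

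**Deformation potentials of random sign.** Suppose that the $\gamma_j$ are constants with independent, equally likely signs. In this case

$$\tilde\gamma_j=\gamma_j+\sum_{k:\,t_k<t_j}\gamma_k\,\partial_j\Pi_{t_j}s_k,$$

so the sign average of $\tilde\gamma_j^2$ is at least $\gamma_j^2$. Jensen's inequality also gives $\langle1-\tilde m_j^2\rangle\ge\langle1-m_j^2\rangle$. On average, each dressed peak thus has at least the weight of the thermally averaged bare peak.

If in addition $\rho_j\ge1/(2W)$ within $k_BT$ of $V_\omega$, the terms with $|t_j|\le1$ give $\mathbb E\tilde D\ge\eta\Gamma/C$, with the signs included in the average. Equation (11) then becomes

$$\mathbb ED=\mathbb E\tilde D\,\big[1+O(k_BT/W)\big].\tag{27}$$

## IV. Discussion and conclusion

Under assumptions (A)–(C), the loss of a network of $2^N$ minima reduces to a sum of $N$ TLS terms, with an error of optimal order. Equation (8) corrects the formula used in Ref. [2] at leading order, and it avoids the diagonalization needed in Refs. [7,8]. Its ingredients are equilibrium averages. By (B), a Monte Carlo run can sample them with a relaxation time, in sweeps, that depends on neither the barriers nor $N$.

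The result also connects the two pictures. For $J>0$, the pair of Sec. III E has two deep minima joined through higher ones, like the "mountain" landscapes that dominate the room-temperature loss in Ref. [8]. Flattening this landscape lowers the slow dressed peak in Eq. (25) but raises the bare one. These are the opposite trends that Ref. [8] reports for the network and TLS models.

In *a*-Si, bond-defect hops tend to have lower barriers than bond exchanges [2]. Wherever the two classes interact, the hops will dress the exchanges. The model therefore predicts that removing coordination defects can change the room-temperature loss, even when the hops are too fast to dissipate on their own.

The theorem has limits. Our constant $C$ grows exponentially with $b$, so it gives no useful numerical error bar for the strongest couplings in Ref. [8], which are about $10\,k_BT$. The model assumes thermal equilibrium and independent reference barriers. It does not describe tunneling or defects that migrate over long distances. Finally, we give no revised value of $Q^{-1}$ for *a*-Si. That would require an event catalogue that also records how each event shifts the energies, stresses and barriers of its neighbors.

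## V. Code and data availability

This work is analytical and uses no code or new data.
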